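\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\tr}{tr}

\title{Global pathwise solutions for the stochastic Shigesada--Kawasaki--Teramoto system in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
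\maketitle

\begin{abstract}
We prove that the fully coupled two-species Shigesada--Kawasaki--Teramoto (SKT) system with multiplicative It\^o noise has a unique global pathwise solution. The result holds on smooth bounded domains of any dimension, for all positive diffusion, self-diffusion and cross-diffusion coefficients, and for large data. The noise may be nonlinear and needs no spatial smoothness. This confirms a conjecture of Kuehn and Neam\c tu for the model that motivated it. The proof rests on a Liouville theorem for ancient weak solutions and on an explicit family of convex entropies. For logistic reactions, and outside one range of coefficients, we also obtain H\"older bounds in probability that depend neither on time nor on the initial data.
\end{abstract}

\section{Introduction}

Two competing populations with densities $U=(u,v)$, living in a smooth bounded domain $\cO\subset\R^d$ and exposed to a random environment, are described by
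\begin{equation}\label{skt}
\begin{cases}
\dd u=\big[\Delta\big(u(d_1+a_{11}u+a_{12}v)\big)+f_1(x,U)\big]\dd t+\sigma_1(x,U)\dd W,\\
\dd v=\big[\Delta\big(v(d_2+a_{21}u+a_{22}v)\big)+f_2(x,U)\big]\dd t+\sigma_2(x,U)\dd W,\\
U(0)=U_0,
\end{cases}
\end{equation}
with no-flux boundary conditions. The assumptions are collected in Section~\ref{prelim}. For $\sigma=0$ this is the SKT model \cite{SKT}. Its diffusion matrix is not symmetric and in general not positive definite, and there is no comparison principle.

Kuehn and Neam\c tu \cite{KN} constructed local pathwise mild solutions of \eqref{skt} for $d=2$, a positive definite diffusion matrix and spatially smooth noise. They conjectured that many quasilinear equations which are globally solvable without noise remain so under a natural noise. In particular, they expected an infinite lifetime for cross-diffusion systems with an entropy and multiplicative noise. Our main result, Theorem~\ref{main}, establishes this for \eqref{skt}: \emph{for every $d\ge1$ and all $d_i,a_{ij}>0$ there is a unique nonnegative solution, adapted to the given noise, which is H\"older continuous for all time.}

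The stochastic problem has so far been approached in two ways. Semigroup and maximal regularity methods \cite{KN,AV} give uniqueness, but only up to a possible explosion time. Entropy methods give global martingale solutions of SKT systems \cite{DHJ,BHJ} and of related models \cite{DHJKN}, but neither boundedness nor uniqueness. In the deterministic case, local solutions go back to \cite{Amann} and global weak solutions to \cite{CJ}. Global classical solutions were known under restrictions on the coefficients \cite{Yagi} and for triangular systems \cite{LNW,HNP}. For the full system, bounded weak solutions were shown to be partially regular in \cite{BRZ}. Very recently, Bai, Guo and Zhou \cite{BGZ} proved global existence and boundedness of classical solutions for all nonnegative $a_{ij}$ and all $d$. Theirs is the closest earlier work. To our knowledge, no corresponding result was available for the fully coupled system with noise.

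One may ask whether the stochastic result follows from the deterministic one. Solutions of \eqref{skt} are not classical, and the noise moves them across the boundaries of the invariant regions of the drift. We therefore look for estimates that tolerate small errors, and our proof does not use the results of \cite{BGZ}. It has three parts.

First, on small cylinders the noise is a small defect in the equation and in one entropy inequality. A singularity therefore produces a bounded ancient weak solution of a deterministic system, which is degenerate if the amplitude is unbounded. Second, we show that such solutions are constant. We touch the range of the solution by a convex characteristic curve and prove a zero--one law for the contact set. Third, if $a_{12}/a_{22}$ or $a_{21}/a_{11}$ lies in $(1,2)$, the degenerate system may have no touching curve. In that case we exclude a whole sector of states by It\^o calculus, using explicit convex entropies and a correction at the state where the two eigenvalues coincide.

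Several ideas come from earlier work. The strategy at large amplitude is that of \cite{BGZ}: rescale at a first maximum, and compare the two densities through a function that is constant along characteristics, with the help of negative moments. That paper also uses a touching argument in the state plane. Convex characteristic curves are the classical invariant boundaries of \cite{CCS}. The excess decay follows \cite{GS,BRZ}, and the logarithmic estimate is in the spirit of \cite{Moser}. Our entropies resemble the kinetic entropies of \cite{LPT}. Stochastic De Giorgi iteration was introduced in \cite{HWW}, and the splitting in the appendix is that of \cite{DDH}.

\section{Preliminaries}\label{prelim}

Let $W=(w_k)_{k\ge1}$ be independent Brownian motions on a stochastic basis satisfying the usual conditions, and write $\sigma\dd W=\sum_k\sigma^k\dd w_k$. Put $\R^2_+=[0,\infty)^2$, $(U_1,U_2)=(u,v)$, $s=u+v$, and
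\[
a=a_{12}/a_{22},\qquad b=a_{21}/a_{11}.
\]
For functions of $(x,t)$, the space $C^\alpha$ refers to the parabolic distance. We assume the following.

\begin{itemize}
\item[(A1)] $d_1,d_2>0$ and all $a_{ij}>0$.
\item[(A2)] The functions $f_i:\cO\times\R_+^2\to\R$ and $\sigma_i:\cO\times\R^2_+\to\ell^2$ are measurable in $x$ and locally Lipschitz in $U$, uniformly in $x$. Moreover
\[
-C(1+s)U_i\le f_i\le CU_i,\qquad |\sigma_i|_{\ell^2}\le CU_i .
\]
\item[(A3)] $U_0$ is $\mathcal F_0$-measurable and belongs a.s.\ to $C^\alpha(\overline\cO;\R^2_+)$ for some $\alpha\in(0,1/4]$. If $1<a<2$, then $u_0>0$ on $\overline\cO$. If $1<b<2$, then $v_0>0$ on $\overline\cO$.
\end{itemize}

Replacing $U_i$ by $a_{ii}U_i$, we may assume $a_{11}=a_{22}=1$. For $0\le\eps\le1$ let
\[
F^\eps(U)=\big(u(\eps d_1+u+av),\ v(\eps d_2+bu+v)\big),\qquad S=s+\eps,
\]
\[
A^\eps=DF^\eps=\begin{pmatrix}\eps d_1+2u+av&au\\ bv&\eps d_2+bu+2v\end{pmatrix}.
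\]
Equation \eqref{skt} corresponds to $\eps=1$, and $F^1(\mu U)=\mu^2F^{1/\mu}(U)$. We drop $\eps$ when it is clear. On $\R_+^2$ the eigenvalues of $A$ are real, $\tr A\le CS$, and $\det A\ge\eps^2d_1d_2+2bu^2+2av^2$. Hence both eigenvalues are comparable to $S$.

\begin{definition}
A \emph{local pathwise solution} consists of a stopping time $\tau>0$ and an adapted $\R^2_+$-valued process $U$ on $[0,\tau)$ with the following property. Almost surely, for all $t<\tau$, we have $U\in C^\alpha(\overline\cO\times[0,t])\cap L^2(0,t;H^1(\cO))$ and
\[
\int_\cO (U(t)-U_0)\phi=\int_0^t\!\!\int_\cO\big(f\phi-\nabla F^1(U)\cdot\nabla\phi\big)+\int_0^t\!\!\int_\cO\phi\,\sigma\dd W\qquad(\phi\in H^1(\cO)).
\]
\end{definition}

The next result is proved in Appendix~\ref{app}.

\begin{proposition}\label{local}
Any two local pathwise solutions agree as long as both exist. There is a maximal one, $(U,\tau_\infty)$, and $\|U\|_{C^\alpha(\overline\cO\times[0,\tau_\infty))}=\infty$ a.s.\ on $\{\tau_\infty<\infty\}$.
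\end{proposition}

For a $C^2$ function $\eta$ of the state we define its dissipation and its source by
\[
\cD\eta=\sum_{i=1}^d\partial_iU\cdot D^2\eta\,A\,\partial_iU,\qquad
\cS\eta=D\eta\,f+\tfrac12\sum_k\sigma^k\cdot D^2\eta\,\sigma^k .
\]
For Lipschitz $\phi$, It\^o's formula reads
\begin{equation}\label{ito}
\dd\int\eta(U)\phi=\int\big[(\cS\eta-\cD\eta)\phi-\nabla\phi\cdot D\eta\,A\nabla U\big]\dd t+\int\phi\,D\eta\,\sigma\dd W .
\end{equation}
It is obtained by regularizing $U$ with the Neumann heat semigroup, which converges both uniformly and in $H^1$. The choice $\eta=s$, $\phi=1$ shows that
\begin{equation}\label{mass}
\textstyle e^{-Ct}\int_\cO s(t)\ \text{ is a nonnegative local supermartingale on }[0,\tau_\infty).
\end{equation}

To determine the sign of $\cD\eta$, we use for symmetric $H$ the quantity
\[
\sk(HA)=(HA)_{12}-(HA)_{21}=H_{11}A_{12}-H_{22}A_{21}+H_{12}(A_{22}-A_{11}).
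\]

\begin{lemma}\label{alg}
Let $H$ be positive definite and let $\tr A,\det A>0$. If $\sk(HA)^2\le2\det H\det A$, then
\[
\xi\cdot HA\xi\ge\frac{\det A}{2\tr A}\,\xi\cdot H\xi\qquad(\xi\in\R^2).
\]
\end{lemma}

\begin{proof}
The symmetric part of $H^{-1/2}(HA)H^{-1/2}$ has trace $\tr A$ and determinant $\det A-\sk(HA)^2/(4\det H)\ge\frac12\det A$. Its smaller eigenvalue is at least the quotient of the determinant by the trace.
\end{proof}

We need a version of the Boltzmann entropy which is smooth on the axes and works uniformly in $\eps$. For a constant $\kappa_0\in(0,1)$ put $\tilde u=u+\kappa_0S$, $\tilde v=v+\kappa_0S$, and
\[
h=h^\eps=a^{-1}\tilde u\log\tilde u+b^{-1}\tilde v\log\tilde v .
\]

\begin{lemma}\label{entropy}
If $\kappa_0$ is small, there is $c_0>0$ such that $\xi\cdot D^2h\,A\xi\ge4c_0|\xi|^2$ for all $\eps\in[0,1]$ and all $U\in\R^2_+$ with $S>0$.
\end{lemma}

\begin{proof}
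We have $H=D^2h=e\otimes e/(a\tilde u)+e'\otimes e'/(b\tilde v)$ with $e=(1+\kappa_0,\kappa_0)$ and $e'=(\kappa_0,1+\kappa_0)$. Thus $\det H\ge1/(ab\tilde u\tilde v)$. Furthermore
\[
\sk(e\otimes e\,A)=a\tilde u+O(\kappa_0S),\qquad \sk(e'\otimes e'A)=-b\tilde v+O(\kappa_0S).
\]
Since $\tilde u,\tilde v\in[\kappa_0S,2S]$, it follows that
\[
\sk(HA)^2\le C\kappa_0^2S^2\frac{(\tilde u+\tilde v)^2}{(\tilde u\tilde v)^2}\le\frac{C\kappa_0S^2}{\tilde u\tilde v},
\]
with $C$ independent of $\kappa_0$. For small $\kappa_0$, Lemma~\ref{alg} applies. Finally, $H\ge c/S$.
\end{proof}

On the triangle $\mathbb T=\{U\in\R^2_+:s\le1\}$ we have $|Dh|\le C(1+|\log S|)$ and $|D^2h|\le C/S$. The functions $h$ and $Dh\,A$ extend continuously to all $(U,\eps)\in\mathbb T\times[0,1]$.

\section{Global solutions}

We can now state the two results of the paper.

\begin{theorem}\label{main}
Let $d\ge1$ and assume {\rm(A1)--(A3)}. Then $\tau_\infty=\infty$ almost surely. Thus \eqref{skt} has a unique global nonnegative pathwise solution, and almost surely
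\[
U\in C^\alpha(\overline\cO\times[0,T])\cap L^2(0,T;H^1(\cO))\qquad\text{for all }T>0.
\]
\end{theorem}

\begin{theorem}\label{universal}
Assume in addition that $a,b\notin(1,2)$ and that $f_1+f_2\le Cs-cs^2$ with $c>0$. Then
\[
\lim_{R\to\infty}\ \sup_{U_0}\ \sup_{t\ge3}\ \PP\big(\|U\|_{C^{1/4}(\overline\cO\times[t,t+1])}>R\big)=0 ,
\]
where the first supremum runs over all initial data satisfying {\rm(A3)}.
\end{theorem}

The proof is divided into several steps. The first two subsections are deterministic.

\subsection{Approximate solutions}

Let $Q_r=B_r\times(-r^2,0)\subset\R^d\times\R$. We write $\langle\cdot\rangle_r$ for the mean over $Q_r$, and
\[
\bar U_r=\langle U\rangle_r,\qquad E(r)=\langle|U-\bar U_r|^2\rangle_r^{1/2}.
\]

\begin{definition}\label{approx}
Let $\delta\ge0$ and $\eps\in[0,1]$. A map $U:Q_1\to\mathbb T$ with $\nabla U\in L^2(Q_\rho)$ for all $\rho<1$ is a \emph{$\delta$-solution on $Q_1$} if the following holds. There are a function $J(x)$ and a matrix field $G(x)$ with $|J-1|+|G-\mathrm{Id}|\le\delta$ such that, for a.e.\ $t_1<t_2$ and all Lipschitz $\phi\ge0$ with compact support in $B_1$,
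\begin{gather}
\Big|\Big[\int U\phi J\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int G\nabla\phi\cdot A\nabla U\Big|\le\delta\|\phi\|_\infty,\label{ap1}\\
\Big[\int h(U)\phi J\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int\big(G\nabla\phi\cdot Dh\,A\nabla U+c_0|\nabla U|^2\phi\big)\le\delta\|\phi\|_\infty.\label{ap2}
\end{gather}
We call $U$ a $\delta$-solution on $Q_r$ if $U(rx,r^2t)$ is one on $Q_1$. An \emph{ancient solution} is a $0$-solution on every $Q_r$.
\end{definition}

Let $U^*\in\mathbb T$ satisfy $S(U^*)\ge S_0>0$. The relative entropy $h(U)-h(U^*)-Dh(U^*)(U-U^*)$ lies between $0$ and $C|U-U^*|^2$, and $|(Dh(U)-Dh(U^*))A(U)|\le C|U-U^*|$. We subtract $Dh(U^*)$ times \eqref{ap1} from \eqref{ap2}, take for $\phi$ the square of a cut-off function, and average over $t_1$. For $\delta\le1/2$ and $\rho<1$ this gives
\begin{equation}\label{cacc}
\int_{Q_\rho}|\nabla U|^2\le C(\rho,S_0)\big(\langle|U-U^*|^2\rangle_1+\delta\big).
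\end{equation}

\begin{lemma}\label{compact}
Let $U_j$ be $\delta_j$-solutions on $Q_1$ with parameters $\eps_j$, where $\delta_j\to0$ and $\eps_j\to\eps$. Then a subsequence converges in $L^2(Q_1)$ to a $0$-solution with parameter $\eps$.
\end{lemma}

\begin{proof}
By \eqref{cacc} with $U^*=(1,0)$, the gradients are bounded in each $L^2(Q_\rho)$. By \eqref{ap1}, for fixed $\phi$ the function $t\mapsto\int U_j\phi$ differs by $o(1)$ from a sequence that is bounded in $H^1(-\rho^2,0)$. For each $\gamma>0$ there are finitely many test functions $\phi_i$ with
\[
\|w\|_{L^2(B_\rho)}\le\gamma\|\nabla w\|_{L^2(B_\rho)}+C_\gamma\sum_i\Big|\int w\phi_i\Big|\qquad(w\in H^1(B_\rho)).
\]
This gives compactness in $L^2(Q_\rho)$, and by boundedness in $L^2(Q_1)$. We pass to the limit in \eqref{ap1} and \eqref{ap2} using the weak convergence of $\nabla U_j$ and lower semicontinuity.
\end{proof}

\begin{lemma}\label{excess}
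For every $S_0>0$ there are $\kappa_*,C>0$ with the following property. Let $0<\kappa\le\kappa_*$, and let $U$ be a $\kappa_*\kappa^2r^{1/2}$-solution on $Q_r$ for every $r\le1$. Suppose that $E(1)\le\kappa$ and $S(\bar U_1)\ge S_0$. Then $\bar U_0=\lim_{r\to0}\bar U_r$ exists, and
\[
|\bar U_0-\bar U_1|\le C\kappa,\qquad\langle|U-\bar U_0|^2\rangle_r\le C\kappa^2r^{1/2}\quad(r\le1).
\]
\end{lemma}

\begin{proof}
We claim that there are $\theta\in(0,1/4)$ and $\kappa_1>0$ such that a $\kappa_1\kappa^2$-solution on $Q_1$ with $E(1)\le\kappa\le\kappa_1$ and $S(\bar U_1)\ge S_0/2$ satisfies $E(\theta)\le\theta^{1/4}\kappa$.

Fix $\theta$ and suppose that this fails along a sequence with $\kappa_1\to0$. By \eqref{cacc}, the functions $V=(U-\bar U_1)/\kappa$ have bounded gradients in $L^2(Q_{1/2})$. As in Lemma~\ref{compact}, a subsequence converges in $L^2(Q_{1/2})$. The limit solves $V_t=A_*\Delta V$, where the constant matrix $A_*$ has bounded entries and real eigenvalues at least $cS_0$. After triangularizing $A_*$, the interior estimates for the heat equation bound the excess of $V$ on $Q_\theta$ by $C(S_0)\theta$. This is a contradiction if $C(S_0)\theta<\theta^{1/4}$, and the claim follows.

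Now apply the claim on $Q_{\theta^j}$ with $\theta^{j/4}\kappa$ in place of $\kappa$. Consecutive means differ by at most $C\theta^{j/4}\kappa$. Hence $S(\bar U_{\theta^j})\ge S_0/2$ persists if $\kappa_*$ is small, and summation gives the assertion.
\end{proof}

For a $0$-solution on $Q_1$ we can apply the lemma at every centre in $Q_{1/2}$. Thus, if $S(U^*)>0$ and $\kappa$ is small enough,
\begin{equation}\label{epsreg}
\langle|U-U^*|^2\rangle_1\le4\kappa^2\quad\Longrightarrow\quad\|U-U^*\|_{C^{1/4}(\overline Q_{1/2})}\le C\kappa .
\end{equation}
Near $U^*$, the constant change of variables $D^2h(U^*)^{1/2}$ makes the system strongly parabolic. The interior Schauder estimates \cite{Schlag} then show that $U$ is smooth on $\overline Q_{1/4}$.

\subsection{A Liouville theorem}

For $a>1$ we put
\[
k=\frac{(b-1)_+}{a-1},\qquad\Sigma_1=\{u>0,\ v>ku\}.
\]
For $b>1$ the sector $\Sigma_2$ is defined by exchanging the two species.

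\begin{theorem}\label{liouville}
Let $U$ be an ancient solution with parameter $\eps\in[0,1]$. If $\eps=0$, assume that the essential range of $U$ misses $\Sigma_1$ when $1<a<2$, and misses $\Sigma_2$ when $1<b<2$. Then $U$ is constant.
\end{theorem}

Let $K\subset\mathbb T$ be compact. We call $U^*=(u^*,v^*)\in K$ a \emph{corner} of $K$ if $S(U^*)>0$ and if, after exchanging the species when necessary, there are a sign $\pm$ and a smooth function $g$ near $u^*$ with $g(u^*)=v^*$ such that:
\begin{itemize}
\item[(C1)] $(1,g'(u))$ is an eigenvector of $A(u,g(u))$, and $\pm g''\le0$;
\item[(C2)] near $U^*$, the coordinates $y=\pm(g(u)-v)$ and $z=u-u^*$ satisfy $y\ge0$ on $K$ and $z\le0$ on $K\cap\{y=0\}$.
\end{itemize}

\begin{lemma}\label{corner}
Let $K\subset\mathbb T$ be compact and nonempty. If $\eps=0$, assume that $K\ne\{0\}$ and that $K$ misses the sectors named in Theorem~\ref{liouville}. Then $K$ has a corner.
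\end{lemma}

\begin{proof}
If $K$ contains a point of an axis with $S>0$, then its farthest point on that axis is a corner, with $g=0$. So we assume that $K$ lies in the open quadrant, except possibly for the origin when $\eps=0$.

In the open quadrant $A$ has eigenvectors $(1,m_\pm)$, where $m_-<0<m_+$ are the roots of
\begin{equation}\label{I}
I(m)=A_{12}m^2+(A_{11}-A_{22})m-A_{21}.
\end{equation}
Let $v=g(u)$ be an integral curve of $m=m_\pm$. Let $\lambda'$ be the eigenvalue of $(1,m)$ and $\lambda$ the other one. Differentiate the eigenvector equation along the curve and apply the left eigenvector $(-m,1)$. This gives
\[
(\lambda'-\lambda)g''=2m\big((b-1)-(a-1)m\big).
\]
Since $\lambda'-\lambda$ has the sign of $m$,
\begin{equation}\label{curv}
g''\ \text{ has the sign of }\ (b-1)-(a-1)m .
\end{equation}

It suffices to find a continuous function $w$ on $K$ whose maximum points lie in the open quadrant, and which near these points is smooth and constant along the curves of one family, with $\pm\partial_vw>0$ and $\pm g''\le0$. A maximum point with the largest $u$ is then a corner.

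\emph{The case $\eps>0$.} By \eqref{curv}, $g''$ does not change sign for the family $m_-$ if $(a-1)(b-1)\ge0$, and for the family $m_+$ otherwise. Extend this slope field from a neighbourhood of $K$ to a smooth compactly supported one on $\R^2$. Let $w$ be the height at $u=0$ of the integral curve through the given point, multiplied by the appropriate sign.

\emph{The case $\eps=0$.} Now $m_\pm$ depend only on $p=v/u$.

Let $a,b\le1$. The curves of $m_-$ are concave and transversal to the rays. The one through $(1,1)$ meets each ray of the open quadrant once. Let $w$ be homogeneous of degree one and equal to $1$ on this curve. The curve is decreasing, so $w\le s$ and $w$ is continuous at the origin. Euler's identity gives $\partial_vw>0$, so $w$ has all the required properties.

Next let $a\ge2$ and $K\cap\Sigma_1\ne\emptyset$. We have
\[
I(m)/u=am^2+(2-b+(a-2)p)m-bp .
\]
For $p>k$ this is positive at $m=p$ and negative at $m=k$. Hence $k<m_+<p$ in $\Sigma_1$, so the curves of $m_+$ are concave and transversal to the rays there. Define $w$ on $\Sigma_1$ from one such curve as before, and put $w=0$ elsewhere. Along the curve,
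\[
\frac{\dd\log v}{\dd\log p}=-\frac{m_+}{p-m_+}.
\]
Since $a\ge2$, we have $m_+=O(\sqrt p)$ as $p\to\infty$. Thus $v$ is bounded below on the curve, and $w\le Cs$. As $p\downarrow k$ the curve goes to infinity. For $k>0$ this follows from $p-m_+\le p-k$, and for $k=0$ from $u=v/p$. So $w$ is continuous on $K$, and its maximum points lie in $\Sigma_1$. The case $b\ge2$, $K\cap\Sigma_2\ne\emptyset$ is symmetric.

In the remaining cases we may assume that $a>1$, that $K$ misses $\Sigma_1$, and that $K$ misses $\Sigma_2$ if $b>1$. For $b\le1$ the sector $\Sigma_1$ is the open quadrant, which forces $K=\{0\}$. For $b>1$ the set $K$ lies on the ray $v=ku$. This ray is an integral curve, and the farthest point of $K$ is a corner.
\end{proof}

Near a corner put $\lambda=A_{22}-g'A_{12}$ and $\lambda'=A_{11}+g'A_{12}$. At $U^*$ these are the two eigenvalues, so both are positive nearby. By (C1), $Dy\,A=\lambda Dy+(y\beta,0)$ with a smooth function $\beta$. In the coordinates $y,z$ the system $U_t=\Delta F(U)$ therefore becomes
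\begin{equation}\label{yz}
y_t=\dv(\lambda\nabla y+y\beta\nabla z)+R,\qquad z_t=\dv(\lambda'\nabla z\mp A_{12}\nabla y),
\end{equation}
where
\[
R=\mp g''\,\nabla z\cdot(\lambda'\nabla z\mp A_{12}\nabla y)\ge-C|\nabla y||\nabla z| .
\]

\begin{lemma}[Zero--one law]\label{01}
Let $U^*$ be a corner of $K$ and let $U$ be an ancient solution with values in $K$. Then $\one_{\{U=U^*\}}$ is independent of $x$ and nonincreasing in $t$.
\end{lemma}

\begin{proof}
Choose $r_*<1/2$ such that (C2) and \eqref{yz} hold for $|y|,|z|\le2r_*$. Let $\chi$ be a smooth nonincreasing function with $\chi=1$ on $[0,r_*/2]$ and $\chi=0$ on $[r_*,\infty)$. For small $\delta>0$ put $L=\log(1/\delta)$ and
\[
\Theta(r)=L^{-1}\chi(r)\log\frac1{r+\delta}\qquad(r\ge0).
\]
Extend $\Theta$ to a nonnegative smooth function supported in $[-r_*,r_*]$. On $[0,\infty)$ we have $\Theta\to\one_{\{0\}}$ boundedly as $\delta\to0$, and
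\begin{equation}\label{Theta}
\Theta''\ge L\Theta'^2-C/L,\qquad r|\Theta'|\le C/L,\qquad r|\Theta''|\le|\Theta'|+C/L .
\end{equation}

Let $\psi\ge0$ be smooth and supported in $[-r_*,r_*]$, so that $\psi'^2\le C_\psi\psi$. The function $\eta=\Theta(y)\psi(z)$, extended by zero, is a smooth function of the state. Locally $U\in L^2H^1$ and $U_t\in L^2H^{-1}$, so the chain rule applies. It gives $\eta_t-\dv X+\cD\eta=0$ with
\begin{align*}
X&=\Theta'\psi(\lambda\nabla y+y\beta\nabla z)+\Theta\psi'(\lambda'\nabla z\mp A_{12}\nabla y),\\
\cD\eta&=\nabla(\Theta'\psi)\cdot(\lambda\nabla y+y\beta\nabla z)+\nabla(\Theta\psi')\cdot(\lambda'\nabla z\mp A_{12}\nabla y)-\Theta'\psi R .
\end{align*}
Since $\Theta'\le0$ on $[0,\infty)$, the lower bound for $R$, \eqref{Theta} and Young's inequality yield
\[
\cD\eta\ge cL\psi|\nabla\Theta(y)|^2-\frac{C_\psi}L|\nabla U|^2+\Theta\psi''\nabla z\cdot(\lambda'\nabla z\mp A_{12}\nabla y).
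\]
Testing with the square of a cut-off function shows that $L\psi|\nabla\Theta(y)|^2$ is bounded in $L^1_{\rm loc}$. Hence $\psi\nabla\Theta(y)\to0$ in $L^2_{\rm loc}$ as $\delta\to0$. Also $\nabla y=0$ a.e.\ on $\{y=0\}$. The limit $\Psi=\one_{\{y=0\}}\psi(z)$ therefore satisfies
\[
\nabla\Psi=\one_{\{y=0\}}\psi'\nabla z,\qquad\Psi_t-\dv(\lambda'\nabla\Psi)+\one_{\{y=0\}}\lambda'\psi''|\nabla z|^2\le0 .
\]

Now choose $\psi(z)=\Theta(-z)$, with a new $\delta$. By (C2) only the values $z\le0$ occur on $\{y=0\}$, so \eqref{Theta} gives
\[
\Psi_t-\dv(\lambda'\nabla\Psi)+cL|\nabla\Psi|^2\le CL^{-1}|\nabla U|^2 .
\]
As before, $\nabla\Psi\to0$ in $L^2_{\rm loc}$ as $\delta\to0$, while $\Psi\to\one_{\{U=U^*\}}$. The limit thus has zero spatial gradient and a nonpositive time derivative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{liouville}]
Let $K\ne\{0\}$ be the essential range of $U$, let $U^*$ be a corner of $K$, and fix $\kappa$ as in \eqref{epsreg}. Denote by $e(P,r)$ the mean of $|U-U^*|^2$ over $P+Q_r$. If $e(0,R)\le4\kappa^2$ along a sequence $R\to\infty$, then \eqref{epsreg} and scaling show that $U$ is constant.

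Suppose that this is not the case. Since $U$ is bounded, $e(P,R)-e(0,R)\to0$ as $R\to\infty$, so $e(P,R)>\kappa^2$ for every $P$ and all large $R$. There are Lebesgue points $P_j$ with $U(P_j)\to U^*$. By continuity in $r$, for large $j$ there is $r_j$ with $e(P_j,r_j)=\kappa^2$. Rescale $P_j+Q_{r_j}$ to $Q_1$. Lemma~\ref{compact} gives an ancient solution $V$ with values in $K$ and
\begin{equation}\label{nontrivial}
\langle|V-U^*|^2\rangle_1=\kappa^2 .
\end{equation}
By \eqref{epsreg} the convergence is uniform on $\overline Q_{1/2}$. Hence $V(0,0)=U^*$, and $V$ is smooth near the origin.

On a small cylinder $\overline Q_\rho$, the first equation in \eqref{yz} implies
\[
y_t-\lambda\Delta y\ge-C(|\nabla y|+y).
\]
As $y\ge0$ and $y(0,0)=0$, the strong maximum principle gives $y=0$ on $Q_\rho$. Then $z\le0$, $z(0,0)=0$ and $z_t=\dv(\lambda'\nabla z)$, so $z=0$ as well. Thus $V=U^*$ on $Q_\rho$. By Lemma~\ref{01}, $V=U^*$ a.e.\ for $t<0$. This contradicts \eqref{nontrivial}.
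\end{proof}

Call $V$ \emph{$\mathsf K$-admissible} if it is continuous on $\overline Q_1$ and is a $\mathsf Kr^{1/2}$-solution on $Q_r$ for every $r\le1$. The Liouville theorem will be used in the following form.

\begin{proposition}\label{cons}
Fix $\mathsf K>0$.
\begin{itemize}
\item[\rm(i)] For $\eps>0$ there is $C=C(\mathsf K,\eps)$ such that every $\mathsf K$-admissible $V$ satisfies
\[
\langle|V-V(0,0)|^2\rangle_r\le Cr^{1/2}\qquad(r\le1).
\]
\item[\rm(ii)] Let $V_j=(u_j,v_j)$ be $\mathsf K$-admissible with $\eps_j\to0$ and $\langle V_j\rangle_1\to0$. If $1<a<2$, assume that $(v_j-ku_j)_+\to0$ uniformly, and assume the symmetric condition if $1<b<2$. Then $V_j(0,0)\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We have $E(r)\to0$ as $r\to0$, uniformly over all $\mathsf K$-admissible $V$. Otherwise, rescaling along $r_j\to0$ and Lemma~\ref{compact} would produce a nonconstant ancient solution. Hence Lemma~\ref{excess}, with $S_0=\eps$, applies on a cylinder whose radius depends only on $\mathsf K$ and $\eps$.

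(ii) Suppose that $s(V_j(0,0))\ge2S_0>0$ along a subsequence. By continuity there are $r_j$ with $s(\langle V_j\rangle_{r_j})=S_0$, and $r_j\to0$ because $\langle V_j\rangle_1\to0$. After rescaling by $r_j$, a subsequence converges to an ancient solution with $\eps=0$ that satisfies the hypotheses of Theorem~\ref{liouville}. The limit is constant, so the excess of $V_j$ on $Q_{r_j}$ tends to zero. Lemma~\ref{excess} now gives $V_j(0,0)-\langle V_j\rangle_{r_j}\to0$, a contradiction.
\end{proof}

\subsection{The noise as a defect}

To treat boundary points together with interior ones, we extend $U$ evenly to the double of $\overline\cO$. In boundary normal coordinates the doubled metric is Lipschitz. Thus there is $r_0\in(0,1]$ such that each point is the centre of a uniformly bi-Lipschitz chart on $B_{r_0}$ in which the Laplacian is $J^{-1}\dv(G\nabla\cdot)$, with
\[
|J-1|+|G-\mathrm{Id}|\le C|x|\le1/2 .
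\]
The weak formulation and \eqref{ito} hold on the double, as one sees by adding the identities for the two copies of $\cO$.

\begin{lemma}\label{defect}
For each bounded time interval $\mathcal I$ there is a random variable $\mathsf K$ with $\E\mathsf K\le C(|\mathcal I|)$ such that the following holds almost surely. Let $\mu\in\{1,2,4,\dots\}$, $r_1\le r_0$ and $[t_0-r_1^2/\mu,t_0]\subset\mathcal I\cap[0,\tau_\infty)$. Suppose that $s\le\mu$ during this interval. Then, in the chart at any point $x_0$,
\[
V(x,t)=\mu^{-1}U(r_1x,\ t_0+r_1^2t/\mu)
\]
is $\mathsf K$-admissible with $\eps=1/\mu$.
\end{lemma}

\begin{proof}
Apply \eqref{ito} to $\eta(U)=U/\mu$ and to $\eta(U)=h^{1/\mu}(U/\mu)$. By (A2) and the bounds stated after Lemma~\ref{entropy}, in both cases
\begin{equation}\label{sources}
|\cS\eta|\le C\mu,\qquad|D\eta\,\sigma|_{\ell^2}\le C\qquad\text{when }s\le\mu,
\end{equation}
with $C$ independent of $\mu$. Let $\mathcal M^\mu$ be the stochastic integral of the two integrands $D\eta\,\sigma$, multiplied by the indicator of $\{t<\tau_\infty,\ \max s(t)\le\mu\}$. On the intervals under consideration its increments are those of the stochastic integrals in \eqref{ito}.

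Put $p=7d$. The Burkholder--Davis--Gundy inequality gives
\[
\E\|\mathcal M^\mu_t-\mathcal M^\mu_{t'}\|^p_{L^p(\cO)}\le C|t-t'|^{p/2}.
\]
By Kolmogorov's criterion, the seminorm $K_\mu$ of $\mathcal M^\mu$ in $C^{1/3}(\mathcal I;L^p(\cO))$ satisfies $\E K_\mu\le C$.

Consider a cylinder of radius $r\le r_1$ and duration $r^2/\mu$, rescaled to $Q_1$. Lemma~\ref{entropy} gives \eqref{ap1} and \eqref{ap2} with
\[
\delta=C\big(r+\mu\cdot r^2/\mu+K_\mu(r^2/\mu)^{1/3}r^{-1/7}\big)\le C(1+\mu^{-1/3}K_\mu)r^{1/2}.
\]
The three terms come from the metric, the source and the martingale. We can take $\mathsf K=C(1+\sum_\mu\mu^{-1/3}K_\mu)$, where the sum runs over dyadic $\mu$.
\end{proof}

\begin{lemma}\label{criterion}
Almost surely on $\{\tau_\infty<\infty\}$, the function $s$ is unbounded on $\overline\cO\times[0,\tau_\infty)$.
\end{lemma}

\begin{proof}
Suppose that $s\le\mu$ for some dyadic $\mu$. Lemma~\ref{defect} and Proposition~\ref{cons}(i) apply at every point of $\overline\cO\times[\tau_\infty/3,\tau_\infty)$, with one radius $r_1$ and one constant. Comparing the means over overlapping cylinders bounds $U$ in $C^{1/4}$ on this set. Since $U\in C^\alpha(\overline\cO\times[0,\tau_\infty/2])$ and $\alpha\le1/4$, this contradicts Proposition~\ref{local}.
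\end{proof}

Fix $T>0$ and put
\[
\tau_\mu=T\wedge\inf\{t:\max s(t)\ge\mu\}.
\]
By Lemma~\ref{criterion}, $\tau_\mu<\tau_\infty$ almost surely.

\subsection{Exclusion of a sector}

It remains to verify the additional hypothesis in Proposition~\ref{cons}(ii). In this subsection $1<a<2$ and $\eps=1$. We assume that $s(0)$ and $1/u_0$ are bounded by a deterministic constant.

\begin{proposition}\label{sector}
For every $\gamma>0$, the probability that $v-ku\le\gamma\mu$ on $\overline\cO\times[0,\tau_\mu]$ tends to one as $\mu\to\infty$.
\end{proposition}

By \eqref{mass}, it is enough to prove this with $\tau_\mu$ replaced by its minimum $\tau$ with the first time at which $\int s$ reaches a fixed level. Constants may depend on this level and on $T$, but not on $\mu$. From \eqref{ito}, Lemma~\ref{entropy} and \eqref{sources} we obtain
\begin{equation}\label{grad}
\E\int_0^\tau\!\!\int|\nabla U|^2\le C\mu^2 .
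\end{equation}

We first construct the entropies. For $m>k$, the functions
\[
B(m)=2m\big((a-1)m-(b-1)\big),\qquad\Lambda(m)=(2-a)m+b
\]
are positive, and the polynomial \eqref{I} can be written as
\[
I(m)=-\Lambda(v-mu)+Bu+(d_1-d_2)m .
\]
Let $\rho>0$ solve $B\rho'=\Lambda\rho$. Then $\rho$ is increasing and $\rho(k+)=0$. On $[k+1,\infty)$ it is comparable to $m^\vartheta$, where $\vartheta=(2-a)/(2a-2)$. Put
\[
v_*=\frac{d_1-d_2}{2-a},\qquad\pi(m)=\frac{d_1-d_2}{\rho(m)}\int_k^m\frac{n\rho'(n)}{\Lambda(n)}\dd n,
\]
so that $|\pi|\le|v_*|$. Define
\[
\ell_m=v-mu-\pi(m),\qquad\psi_m=\rho(m)\ell_m,\qquad\Phi=\sup_{m>k}\psi_m .
\]
Since $B(\rho\pi)'=(d_1-d_2)m\rho$, we have the identity
\begin{equation}\label{key}
B\,\partial_m\psi_m=-\rho\,I(m).
\end{equation}
For $N\ge3$ and $l\ge0$ set
\[
\eta_{N,l}(U)=\int_k^\infty(\psi_m-l)_+^N\dd\nu(m),\qquad\dd\nu=\frac{\dd m}{\rho B}=\frac{\dd\rho}{\Lambda\rho^2}.
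\]
The integrand vanishes unless $mu<v+|v_*|$, and it is $O(\rho^N)$ near $m=k$. Thus $\eta_{N,l}$ is convex and of class $C^2$ on $\{u>0\}$. We abbreviate $M=\mu(1+1/u)$.

\begin{lemma}\label{exact}
For $u>0$ and $s\le\mu$ we have
\begin{align}
\cD\eta_{N,l}&\ge c(1+s)\int(\psi_m-l)_+^{N-2}|\nabla\psi_m(U)|^2\dd\nu,\label{e1}\\
\cS\eta_{N,l}&\le C(1+s)^2\int\big[\rho(\psi_m-l)_+^{N-1}+\rho^2(\psi_m-l)_+^{N-2}\big]\dd\nu,\label{e2}\\
\eta_{N,l}&\ge c(l'-l)^{N+1}M^{-C_0}\qquad\text{if }\Phi>l'>l .\label{e3}
\end{align}
The constants $c,C$ may depend on $N$, but $C_0$ does not.
\end{lemma}

\begin{proof}
With $e=(-m,1)$, the Hessian of $\eta_{N,l}$ is
\[
H=N(N-1)\int(\psi_m-l)_+^{N-2}\rho^2\,e\otimes e\dd\nu .
\]
It is either zero or positive definite. Since $\sk(e\otimes e\,A)=I(m)$, the identity \eqref{key} gives
\[
\sk(HA)=-N\int_k^\infty\partial_m(\psi_m-l)_+^{N-1}\dd m=0 .
\]
So \eqref{e1} follows from Lemma~\ref{alg}.

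Where $\psi_m>0$ we have $mu\le v+|v_*|$. By (A2), $|e\cdot f|+|e\cdot\sigma|_{\ell^2}^2\le C(1+s)^2$ there. This proves \eqref{e2}.

For \eqref{e3} use the variable $r=\log\rho$. Where $\psi_m>0$ we have $m\le CM$. Therefore $|\partial_r\psi_m|=\rho|I|/\Lambda$ and $\dd r/\dd\nu=\rho\Lambda$ are both bounded by a fixed power of $M$, up to a constant. The function $\psi_m$ exceeds $l'$ somewhere and tends to $0$ as $r\to-\infty$. Hence it exceeds $(l+l')/2$ on a set of $\nu$-measure at least $c(l'-l)M^{-C_0}$.
\end{proof}

Put $\iota=1/\max(d,3)$. The main difficulty in the next lemma lies near the state $(0,v_*)$ when $v_*\ge0$. The eigenvalues of $A$ coincide there, and $\eta_{N,0}$ does not control its own source.

\begin{lemma}\label{moments}
Let $N$ be large and $q=\vartheta(N-1)-1$. Then $u>0$ on $\overline\cO\times[0,\tau]$ almost surely, and
\[
\E\int_0^\tau\!\!\int\big(\eta_{N,0}+u^{-q}\big)\le C_N\,\mu^{2+(1-\iota/4)N}.
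\]
\end{lemma}

\begin{proof}
We work up to the minimum $\tau^j$ of $\tau$ and the first time at which $\min u\le1/j$. All constants will be independent of $j$. Write
\[
\eta=\eta_{N,0}=\int(\ell_m)_+^N\,\varpi\dd m,\qquad\varpi=\rho^{N-1}/B .
\]
The weight $\varpi$ is integrable near $k$ and comparable to $m^{q-1}$ on $[k+1,\infty)$. Put $v_1=6|v_*|+1$.

\emph{Step 1: the source of $\eta$.} By \eqref{e2} we have to integrate $(1+s)^2[(\ell_m)_+^{N-1}+(\ell_m)_+^{N-2}]$ against $\varpi\dd m$.

Let $m\le2k+2$. If $\ell_m\ge\mu^{1-\iota/4}$, then $\mu^2\le\ell_m^{2+\iota}$, and the integrand is at most $C\ell_m^{N+1+\iota}$. Otherwise it is at most $C\mu^{2+(1-\iota/4)N}$.

Let $m>2k+2$ and $\ell_m>0$. Then $s\le C(1+v)$, and the integrand is at most $C(1+v)^{N+1}$. If $v\ge v_1$, then $\ell_{m/2}\ge v/4$, and we use $\varpi(m)\le C\varpi(m/2)$. If $v\le v_1$, then $m\le C/u$, and the contribution of these $m$ is at most $Cu^{-q}$. Altogether,
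\[
\cS\eta\le C\int(\ell_m)_+^{N+1+\iota}\varpi\dd m+C\eta+Cu^{-q}\one_{\{v\le v_1\}}+C\mu^{2+(1-\iota/4)N}.
\]

The functions $w=(\ell_m(U))_+$ are uniformly bounded in $L^1(\cO)$. We claim that for every $\gamma>0$,
\[
\int_\cO w^{N+1+\iota}\le\gamma\int_\cO|\nabla w^{(N+1)/2}|^2+C_\gamma\int_\cO w^N .
\]
Indeed, by the inequalities of H\"older and Sobolev, the integral over $\{w>R\}$ is at most $C(\int_{\{w>R\}}w^{1/2})^{2\iota}\|w^{(N+1)/2}\|_{H^1}^2$, and the first factor is $O(R^{-\iota})$. The integral over $\{w\le R\}$ is at most $R^{1+\iota}\int w^N$. The claim follows by taking $R$ large.

Since $\ell_m\le C(1+s)$, the estimate \eqref{e1} controls the gradient term. Thus
\begin{equation}\label{s1}
\int_\cO\big(\cS\eta-\tfrac12\cD\eta\big)\le C\int_\cO\big(\eta+u^{-q}\one_{\{v\le v_1\}}\big)+C\mu^{2+(1-\iota/4)N}.
\end{equation}

\emph{Step 2: a correction near the axis.} Put $\omega_*=a/(2-a)>1$, $\xi=v-v_*$ and $P=\xi^2+\theta^2$, where $\theta>0$ satisfies $qa^2\theta^2\le d_1d_2$. Let
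\[
\Pi=u^{-q}e^{\Gamma(v)}\chi(v),\qquad\Gamma=\tfrac12\omega_*(q+1)\log P,
\]
where $\chi\ge0$ is smooth, equal to $1$ for $v\le v_1$, and equal to $0$ for $v\ge v_1+1$.

Suppose first that $v\le v_1$. In the variables $(\nabla u/u,\nabla v)$, the form $\cD\Pi/\Pi$ has the matrix $\hat H\hat A$ with
\[
\hat H=\begin{pmatrix}q(q+1)&-q\Gamma'\\-q\Gamma'&\Gamma''+\Gamma'^2\end{pmatrix},\qquad
\hat A=\begin{pmatrix}d_1+av&a\\0&d_2+2v\end{pmatrix}+O(u).
\]
At $u=0$ we have $\hat A_{22}-\hat A_{11}=(2-a)\xi$. A direct calculation gives
\[
\det\hat H=q(q+1)^2\omega_*\frac{\theta^2+(\omega_*-1)\xi^2}{P^2},\qquad
\sk(\hat H\hat A)\big|_{u=0}=\frac{q(q+1)a\theta^2}{P}.
\]
By the choice of $\theta$, we have $\sk(\hat H\hat A)^2\le\det\hat H\det\hat A$ at $u=0$. By continuity and Lemma~\ref{alg}, there is $u_1>0$ such that $\cD\Pi\ge0$ for $u\le u_1$ and $v\le v_1$. We also require $u_1\le1/(4k+4)$.

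If $u\le u_1$ and $v\ge v_1$, then $\ell_m\ge1/2$ for all $m$ with $1/4\le mu\le1/2$. Integrating only over these $m$ in the definition of $\eta$ and in \eqref{e1}, we find
\[
\eta\ge cu^{-q},\qquad\cD\eta\ge cu^{-q}\big(|\nabla u|^2/u^2+|\nabla v|^2\big).
\]
These bounds control the terms produced by the cut-off $\chi$. For $u\ge u_1$, both $D^2\Pi\,A$ and $\cS\Pi$ are bounded. Finally, (A2) gives $\cS\Pi\le C(1+s)u^{-q}\one_{\{v\le v_1+1\}}$. Hence, for all states with $u>0$,
\begin{equation}\label{s2}
\cD\Pi\ge-C|\nabla U|^2-C\cD\eta,\qquad\max\{\cS\Pi,\,u^{-q}\}\le C(1+\Pi+\eta).
\end{equation}

\emph{Step 3: conclusion.} Apply \eqref{ito} to $C'\eta+\Pi$ with a large constant $C'$. By \eqref{grad}, \eqref{s1}, \eqref{s2} and Gronwall's lemma,
\[
\E\int_\cO(\eta+u^{-q})(t\wedge\tau^j)\le C\mu^{2+(1-\iota/4)N}\qquad(t\le T).
\]
By Fatou's lemma, $\int u^{-q}$ is a.s.\ finite at the time $\lim_j\tau^j$. If $q\alpha\ge d$, a nonnegative $C^\alpha$ function with this property has no zero. Therefore $\tau^j=\tau$ for large $j$, and the lemma follows.
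\end{proof}

\begin{proof}[Proof of Proposition~\ref{sector}]
Put $l_j=(2-2^{-j})\mu^{1-\iota/8}$ and $\zeta_j=\eta_{3,l_j}(U)$. For large $\mu$, every $\zeta_j$ vanishes at $t=0$. By \eqref{e1} and the Cauchy--Schwarz inequality, $\cD\eta_{3,l_j}\ge c|\nabla\zeta_j^{1/2}|^2$. By \eqref{e2}, $\cS\eta_{3,l_j}\le CM^{C_1}\one_{\{\Phi>l_j\}}$ for a fixed exponent $C_1$. Define
\[
X_j=\sup_{t\le\tau}\Big(\int\zeta_j(t)+\int_0^t\!\!\int|\nabla\zeta_j^{1/2}|^2\Big),\qquad
Y_j=\int_0^\tau\!\!\int M^{C_1}\one_{\{\Phi>l_j\}} .
\]
Stopping \eqref{ito} at the first time at which either quantity reaches a given level, we obtain Lenglart's inequality
\begin{equation}\label{leng}
\PP(X_j>x,\ Y_j\le x')\le Cx'/x,\qquad\PP(X_j>x)\le C\,\E Y_j/x .
\end{equation}

By Lemma~\ref{moments}, for each fixed $p$ the expectation of $\int_0^\tau\!\int M^p$ is bounded by a power of $\mu$. By the same lemma and \eqref{e3},
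\[
\E\int_0^\tau\!\!\int M^{-C_0}\one_{\{\Phi>l_0\}}\le C_N\mu^{2-\iota N/8}.
\]
The Cauchy--Schwarz inequality gives $\E Y_0\le C_N\mu^{C_2-\iota N/16}$ with $C_2$ independent of $N$. So $\E Y_0$ decays faster than every power of $\mu$.

Next, \eqref{e3} gives $\one_{\{\Phi>l_{j+1}\}}\le(C16^jM^{C_0}\zeta_j)^{1+\iota}$. The parabolic Sobolev inequality gives $\|\zeta_j\|_{L^{1+2\iota}(\cO\times(0,\tau))}\le CX_j$. By H\"older's inequality and the moment bounds for $M$, there are an exponent $C_3$ and an event $\mathcal G_\mu$ with $\PP(\mathcal G_\mu)\to1$ on which
\[
Y_{j+1}\le C^{j+1}\mu^{C_3}X_j^{1+\iota}\qquad\text{for all }j .
\]
Let $x_0=\mu^{-2(C_3+1)/\iota}$ and $x_{j+1}=x_j^{1+\iota/2}$. By \eqref{leng},
\[
\PP\big(\mathcal G_\mu,\ X_j>x_j\text{ for some }j\big)\le\frac{C\,\E Y_0}{x_0}+\sum_{j\ge0}C^{j+1}\mu^{C_3}x_j^{\iota/2},
\]
and the right-hand side tends to zero as $\mu\to\infty$.

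Thus, with probability tending to one, $X_j\to0$. On this event $\psi_m\le2\mu^{1-\iota/8}$ on $\overline\cO\times[0,\tau]$ for every $m>k$. Consequently
\[
v-ku\le(m-k)\mu+2\mu^{1-\iota/8}/\rho(m)+|v_*| .
\]
It remains to choose $m=k+\gamma/2$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
By pathwise uniqueness we may localize on $\mathcal F_0$-measurable events. So we assume that $\|U_0\|_{C^\alpha}$ is bounded by a constant, and likewise $1/u_0$ and $1/v_0$ when (A3) requires positivity.

Suppose that $\PP(\tau_\infty\le T)>0$. On this event $\max s(\tau_\mu)=\mu$ for all large $\mu$, by Lemma~\ref{criterion}. By \eqref{mass} and Lemma~\ref{defect}, there are deterministic constants $\mathfrak m$ and $\mathsf K_0$ such that, with positive probability,
\[
\tau_\infty\le T,\qquad\sup_{t<\tau_\infty}\int_\cO s(t)\le\mathfrak m,\qquad\mathsf K\le\mathsf K_0 .
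\]
Continuity at $t=0$ gives $\PP(\tau_\mu\ge1/\mu)\to1$. We also apply Proposition~\ref{sector} if $1<a<2$, and its symmetric version if $1<b<2$. In this way we find dyadic $\mu_j\to\infty$ and sample points $\omega_j$ for which all these properties hold, the conclusion of Proposition~\ref{sector} with $\gamma=1/j$.

Let $V_j$ be the rescaled solution from Lemma~\ref{defect}, with $r_1=r_0$, $t_0=\tau_{\mu_j}(\omega_j)$, and $x_0$ a maximum point of $s(t_0)$. Then $V_j$ is $\mathsf K_0$-admissible, $\eps_j\to0$, and $|\langle V_j\rangle_1|\le C\mathfrak m/\mu_j$. The sector conditions of Proposition~\ref{cons}(ii) hold as well. But $s(V_j(0,0))=1$, which contradicts that proposition. Hence $\tau_\infty>T$ almost surely, for every $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
By localization we may assume that $U_0$ is bounded. The function $y(t)=\E\int s(t)$ satisfies $y'\le Cy-cy^2$ in the integrated sense. Hence $y(t)\le C$ for $t\ge1$, independently of $U_0$. Let $\mathcal I=[t-2,t+1]$ with $t\ge3$. By \eqref{mass} and Lemma~\ref{defect}, the event
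\[
\sup_{\mathcal I}\int_\cO s\le\mathfrak m,\qquad\mathsf K\le\mathfrak m
\]
has probability at least $1-C/\mathfrak m$.

We claim that on this event
\[
Z=\max_{t'\in\mathcal I}\,(t'-t+2)\|s(t')\|_\infty
\]
is bounded in terms of $\mathfrak m$ alone. Otherwise $Z\to\infty$ along a sequence of data, times and sample points. Let $t_0$ attain the maximum, put $\mu_*=\|s(t_0)\|_\infty\ge Z/3$, and choose a dyadic $\mu\in[2\mu_*,4\mu_*)$. Then $s\le\mu$ on an interval in $\mathcal I$ which ends at $t_0$ and has length $Z/(2\mu_*)\ge1/\mu$. Rescaling at a maximum point of $s(t_0)$ gives $\mathfrak m$-admissible functions $V$ with $\eps\to0$, $\langle V\rangle_1\to0$ and $s(V(0,0))\ge1/4$. Since $a,b\notin(1,2)$, this contradicts Proposition~\ref{cons}(ii).

Thus $s\le C(\mathfrak m)$ on $[t-1,t+1]$. Lemma~\ref{defect} and Proposition~\ref{cons}(i) then bound the $C^{1/4}$ norm on $[t,t+1]$ in terms of $\mathfrak m$.
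\end{proof}

\section{Examples}

\begin{example}[Environmental noise]
Consider the Lotka--Volterra reactions and the linear noise
\[
f_i=U_i(r_i-b_{i1}u-b_{i2}v),\qquad\sigma_i^k=U_i\,e_i^k(x),
\]
with $r_i\in\R$, $b_{ij}\ge0$ and $\sup_x\sum_k|e_i^k(x)|^2<\infty$. Then (A2) holds. The two noises may be correlated, and the functions $e_i^k$ need only be measurable. The Stratonovich correction merely adds a bounded function to $r_i$, so it is covered too. Theorem~\ref{main} requires neither $d=2$ nor the conditions $a_{12}^2<8a_{11}a_{21}$, $a_{21}^2<8a_{22}a_{12}$ discussed in \cite{KN}. If $b_{11},b_{22}>0$ and $a,b\notin(1,2)$, Theorem~\ref{universal} shows that the laws of $U(t)$, for all $t\ge3$ and all data, form a tight family on $C(\overline\cO;\R^2)$.
\end{example}

\begin{example}[Nonlinear noise]
The coefficients $\sigma^k_i=e_i^k(x)\,U_i/(1+u+v)$ also satisfy (A2). More generally, one may replace $1/(1+u+v)$ by any bounded locally Lipschitz function of $(u,v)$.
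\end{example}

\begin{remark}
Our results do not cover vanishing coefficients $a_{ij}$, square-root noise or gradient noise. In the range $1<a<2$ the proof uses the positivity of $u_0$, and we do not know whether Theorem~\ref{universal} holds there. The construction of a random attractor, proposed in \cite{KN}, also remains open.
\end{remark}

\appendix
\section{Local solutions}\label{app}

We prove Proposition~\ref{local} by means of two classical linear facts.

First, let $\mathsf A$ be a matrix field with $\|\mathsf A\|_{C^\alpha}\le n$ and real eigenvalues at least $1/n$. For $R\in L^2(\cO\times(0,t))$ and $t\le T$, the problem
\begin{equation}\label{lin}
Y_t=\mathsf A\Delta Y+R,\qquad\partial_\nu Y=0,\qquad Y(0)=0
\end{equation}
has a unique solution in $W^{2,1}_2$. It satisfies $\|\Delta Y\|\le C(n,T)\|R\|$ in $L^2$, and also in $C^\alpha$ if $R\in C^\alpha$ \cite[Ch.~VII, \S10]{LSU}. The complementing condition reduces to the scalar one when the frozen matrix is triangularized.

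Second, let $Z$ solve $\dd Z=(\Delta Z+g_1)\dd t+g_2\dd W$ with Neumann conditions. If $Z(0)$ is bounded in $C^\alpha$ and $g_1$, $|g_2|_{\ell^2}$ are bounded and predictable, then $Z$ has bounded second moments in $C^\alpha\cap L^2(0,T;H^1)$. This follows from the factorization method in $L^p$ with large $p$ \cite{Brz} and from the energy identity.

\emph{Uniqueness.} Let $U,\tilde U$ be two solutions, stopped when one of their $C^\alpha$ norms exceeds $n$. Let $\mathcal M$ be the difference of their integrated reaction and noise terms, and put $Y=\int_0^t(F(U)-F(\tilde U))$. Then $U-\tilde U=\mathcal M+\Delta Y$. Since $F$ is quadratic, $Y$ solves \eqref{lin} with $\mathsf A=A((U+\tilde U)/2)$ and $R=\mathsf A\mathcal M$. Hence, pathwise,
\[
\|U-\tilde U\|_{L^2(\cO\times(0,t))}\le C\|\mathcal M\|_{L^2(\cO\times(0,t))}.
\]
The It\^o isometry, (A2) and Gronwall's lemma give $U=\tilde U$.

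\emph{Existence.} By localization we may assume $\|U_0\|_{C^\alpha}\le n$. For small $\kappa>0$, the heat semigroup provides a smooth $\hat U\ge0$ with $|\hat U-U_0|\le\kappa/2$ and $\|\hat U\|_{C^\alpha}\le Cn$. Put $\mathsf A=A(\hat U)$, so that
\[
F(U)=F(\hat U)+\mathsf A(U-\hat U)+F^0(U-\hat U).
\]
Replace $F^0$ by a function $F_\kappa$ which agrees with it on the ball of radius $\kappa$ and has Lipschitz constant $C\kappa$. Compose $f$ and $\sigma$ with the projection onto $[0,n+1]^2$.

Start from $U^0=\hat U$. Given $U^j$, let $Z$ solve the stochastic heat equation with $Z(0)=U_0$, $g_1=f(U^j)$ and $g_2=\sigma(U^j)$. Let $Y$ solve \eqref{lin} with
\[
R=F(\hat U)+\mathsf A(Z-\hat U)+F_\kappa(U^j-\hat U)-Z,
\]
and put $U^{j+1}=Z+\Delta Y$. This process is adapted.

The function $y=\Delta Y$ solves $y_t=\Delta(\mathsf Ay+R)$ with no flux. By Lemma~\ref{entropy}, this problem satisfies G\aa rding's inequality for the scalar product with weight $D^2h(\hat U)$. It therefore has a solution in $L^2H^1$, which equals $y$ by uniqueness for \eqref{lin}. Moreover $\|\nabla y\|_{L^2}\le C\|\nabla R\|_{L^2}+C_\kappa\|y\|_{L^2}$, where $C$ is independent of $\kappa$.

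On an interval $[0,T']$, with $\mathcal X=C^\alpha\cap L^2H^1$, we obtain
\begin{align*}
\E\|U^{j+1}\|^2_{\mathcal X}&\le C_\kappa+C\kappa^2\,\E\|U^j\|_{\mathcal X}^2,\\
\E\|U^{j+1}-U^j\|^2_{L^2}&\le C(\kappa^2+T')\,\E\|U^j-U^{j-1}\|_{L^2}^2 .
\end{align*}
For small $\kappa$ and $T'$ the iterates converge to a solution of the modified equation, which lies in $\mathcal X$ by Fatou's lemma. We stop it when $\max|U-\hat U|=\kappa$. This stopping time is positive.

\emph{Nonnegativity.} Up to this time the flux of $u$ is $p\nabla u+u\nabla p$, where $p=d_1+u+av>0$ if $\kappa$ is small. The modified $f_1$ and $\sigma_1$ vanish for $u\le0$. Let $\eta_\delta$ be smooth convex approximations of $u\mapsto u^-$ that vanish for $u\ge0$, with $0\le\eta_\delta''\le C\delta^{-1}\one_{[-\delta,0]}$. Then \eqref{ito} gives
\[
\int\eta_\delta(u(t))\le C\int_0^t\!\!\int\one_{\{-\delta\le u<0\}}|\nabla p||\nabla u|\longrightarrow0\qquad(\delta\to0).
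\]
So $u\ge0$, and likewise $v\ge0$. The stopped process therefore solves \eqref{skt}.

\emph{Maximality.} By uniqueness the local solutions glue together up to the essential supremum $\tau_\infty$ of their lifetimes. Consider the event where $\tau_\infty$ and the $C^\alpha$ norm on $[0,\tau_\infty)$ are both finite. There $U$ extends H\"older continuously to $\tau_\infty$, and \eqref{ito} with $\eta=h$ gives $U\in L^2(0,\tau_\infty;H^1)$. The construction above can then be restarted at $\tau_\infty$. Hence this event has probability zero. \qed

\begin{thebibliography}{99}
\bibitem{AV} A.~Agresti and M.~Veraar. Nonlinear parabolic stochastic evolution equations in critical spaces, Part I. \emph{Nonlinearity} 35, 2022.
\bibitem{Amann} H.~Amann. Dynamic theory of quasilinear parabolic equations II. \emph{Differential Integral Equations} 3, 1990.
\bibitem{BGZ} X.~Bai, H.~Guo and M.~Zhou. Global classical solutions and uniform boundedness for the two-species SKT system. arXiv:2612.32914, 2026.
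\bibitem{BHJ} M.~Braukhoff, F.~Huber and A.~J\"ungel. Global martingale solutions for stochastic Shigesada--Kawasaki--Teramoto population models. arXiv:2202.12602.
\bibitem{BRZ} M.~Braukhoff, C.~Raithel and N.~Zamponi. Partial H\"older regularity for solutions of a class of cross-diffusion systems with entropy structure. arXiv:2204.06080.
\bibitem{Brz} Z.~Brze\'zniak. On stochastic convolution in Banach spaces and applications. \emph{Stochastics Stochastics Rep.} 61, 1997.
\bibitem{CJ} L.~Chen and A.~J\"ungel. Analysis of a multidimensional parabolic population model with strong cross-diffusion. \emph{SIAM J. Math. Anal.} 36, 2004.
\bibitem{CCS} K.~Chueh, C.~Conley and J.~Smoller. Positively invariant regions for systems of nonlinear diffusion equations. \emph{Indiana Univ. Math. J.} 26, 1977.
\bibitem{DDH} A.~Debussche, S.~De Moor and M.~Hofmanov\'a. A regularity result for quasilinear stochastic partial differential equations of parabolic type. \emph{SIAM J. Math. Anal.} 47, 2015.
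\bibitem{DHJ} G.~Dhariwal, F.~Huber and A.~J\"ungel. Global martingale solutions for a stochastic Shigesada--Kawasaki--Teramoto population model. arXiv:2012.12765.
\bibitem{DHJKN} G.~Dhariwal, F.~Huber, A.~J\"ungel, C.~Kuehn and A.~Neam\c tu. Global martingale solutions for quasilinear SPDEs via the boundedness-by-entropy method. arXiv:1909.08892.
\bibitem{GS} M.~Giaquinta and M.~Struwe. On the partial regularity of weak solutions of nonlinear parabolic systems. \emph{Math. Z.} 179, 1982.
\bibitem{HNP} L.~Hoang, T.~Nguyen and T.~Phan. Self-diffusion and cross-diffusion equations: $W^{1,p}$-estimates and global existence of smooth solutions. arXiv:1311.6828.
\bibitem{HWW} E.~Hsu, Y.~Wang and Z.~Wang. Stochastic De Giorgi iteration and regularity of stochastic partial differential equations. \emph{Ann. Probab.} 45, 2017.
\bibitem{KN} C.~Kuehn and A.~Neam\c tu. Pathwise mild solutions for quasilinear stochastic partial differential equations. arXiv preprint, 2018.
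\bibitem{LSU} O.~Ladyzhenskaya, V.~Solonnikov and N.~Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. AMS, 1968.
\bibitem{LPT} P.-L.~Lions, B.~Perthame and E.~Tadmor. Kinetic formulation of the isentropic gas dynamics and $p$-systems. \emph{Comm. Math. Phys.} 163, 1994.
\bibitem{LNW} Y.~Lou, W.-M.~Ni and Y.~Wu. On the global existence of a cross-diffusion system. \emph{Discrete Contin. Dynam. Systems} 4, 1998.
\bibitem{Moser} J.~Moser. A Harnack inequality for parabolic differential equations. \emph{Comm. Pure Appl. Math.} 17, 1964.
\bibitem{Schlag} W.~Schlag. Schauder and $L^p$ estimates for parabolic systems via Campanato spaces. \emph{Comm. Partial Differential Equations} 21, 1996.
\bibitem{SKT} N.~Shigesada, K.~Kawasaki and E.~Teramoto. Spatial segregation of interacting species. \emph{J. Theoret. Biol.} 79, 1979.
\bibitem{Yagi} A.~Yagi. Global solution to some quasilinear parabolic system in population dynamics. \emph{Nonlinear Anal.} 21, 1993.
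\end{thebibliography}

\end{document}
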